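# Exact thin-shell density profile and sound spectrum of a dipolar Bose–Einstein condensate in a bubble trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the thin-shell limit of a polarized dipolar condensate in a spherical bubble trap. The starting point is the three-dimensional Gross–Pitaevskii functional, and we neither restrict the wave function to an ansatz nor expand in the relative dipolar strength $\epsilon_{\rm dd}$. For $\epsilon_{\rm dd}<1$ the shell has uniform thickness and an areal density proportional to $1/[1+\epsilon_{\rm dd}(3\cos^2\theta-1)]$. All low-lying Bogoliubov frequencies follow from one weighted Laplacian on the sphere, with a relative error of the order of thickness over radius. Their ratios depend only on $\epsilon_{\rm dd}$. In particular, the ratio of the axial to the transverse dipole frequency increases strictly from $1$ to $\sqrt6$, an ordering opposite to that of the known sum-rule bounds. At $\epsilon_{\rm dd}=1$, the largest value admitting a ground state, the atoms gather in an equatorial belt whose profile is the Fourier transform of an Airy function.

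## 1 Introduction

Much of the progress in Bose–Einstein condensation has come from new interactions and new trap geometries. Magnetic atoms combine the two, because the sign of the dipole-dipole interaction (DDI) energy depends on the shape of the cloud [1].

Closed shells are a recent addition to the available geometries. They were proposed with radio-frequency dressed potentials [2] and have been produced in orbit [3] and in immiscible mixtures [4]. For contact interactions, their ground states and collective modes have been studied in detail [5, 6].

Less is known for dipolar shells. Adhikari computed their ground states and stability numerically [7]. Diniz, Oliveira, Lima and Henn [8] treated the thin-shell limit with a fixed Gaussian radial profile and a numerically optimized angular part. They found an accumulation of atoms at the equator and gave sum-rule upper bounds for several modes. Later studies addressed weak gravity [9], ring supersolids [10] and solitons [11]. Most recently, Diniz, Lima and Henn [12] obtained the Thomas–Fermi ground state of a thick shell numerically and as a series in $\epsilon_{\rm dd}$, leaving the excitations for future work. To our knowledge, neither the density profile nor the spectrum has been obtained analytically at finite dipolar strength.

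Here we derive both, with proofs, for a thin shell without gravity. The ground state is found on the whole interval $0\le\epsilon_{\rm dd}\le1$, and the low-lying spectrum for $\epsilon_{\rm dd}<1$. In the latter range the results hold at every point of the crossover between a Gaussian and a Thomas–Fermi radial profile.

## 2 Results

This section states the results. The proofs are in the Methods and the Appendix.

### 2.1 Energy functional

Take $N$ dipoles of mass $M$, polarized along $z$, in the potential $\frac12M\omega_0^2(r-r_0)^2$. We use units $\hbar=M=\omega_0=1$ and write

$$R=r_0/a_{\rm osc},\qquad s=r-R,\qquad x=\cos\theta,\qquad \epsilon=\epsilon_{\rm dd},$$

where $a_{\rm osc}=\sqrt{\hbar/M\omega_0}$. The thin-shell limit is $R\to\infty$. We absorb the contact coupling $g=4\pi a_s/a_{\rm osc}>0$ by normalizing $\int|\Psi|^2=gN$. Then $g$ times the energy is

$$E[\Psi]=\langle\Psi,H_0\Psi\rangle+\tfrac12\langle|\Psi|^2,\mathcal V|\Psi|^2\rangle,\qquad H_0=-\tfrac12\Delta+\tfrac12s^2. \tag{1}$$

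The operator $\mathcal V=1-\epsilon+3\epsilon\,\partial_z^2\Delta^{-1}$ contains both interactions. In Fourier space it multiplies by $v(k_z/k)$, where

$$v(x)=1-\epsilon+3\epsilon x^2. \tag{2}$$

Bao, Cai and Wang [13] proved, for confining traps, that a minimizer exists and is unique up to a phase if $-\frac12\le\epsilon\le1$. Outside this interval the energy is unbounded below. The minimizer solves

$$(H_0+\mathcal V|\Psi|^2-\mu)\Psi=0. \tag{3}$$

We also need the standard ground state of a flat layer without DDI. For $\mu>\frac12$, let $\chi(s)$ be the positive solution of

$$\ell_-\chi=0,\qquad \ell_-=-\tfrac12\partial_s^2+\tfrac12s^2+\chi^2-\mu. \tag{4}$$

It is even and has Gaussian tails. The operator $\ell_-$ is non-negative, with a gap $\gamma>0$ above $\chi$, and $\ell_+=\ell_-+2\chi^2$ is strictly positive. With a dot denoting $d/d\mu$, we have $\ell_+\dot\chi=\chi$. Define

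$$t=\int\chi^2ds,\qquad \dot t=2\int\chi\dot\chi\,ds>0,\qquad c^2=t/\dot t. \tag{5}$$

Here $c$ is the sound velocity of the layer. It satisfies $c^2\simeq\mu-\frac12$ for weak coupling and $c^2\simeq2\mu/3$ in the Thomas–Fermi regime.

### 2.2 Dipolar potential in the thin-shell limit

Call $F(s,\mathbf n)$ a *shell function* if it is smooth on $\mathbb R\times S^2$ and decays, with all derivatives, faster than any power of $s$. Put $F_R=\zeta(s/R)F$, where $0\le\zeta\le1$ is a smooth cutoff equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$. Let

$$\bar F=\int F\,ds,\qquad \tilde F=\tfrac12\int\operatorname{sgn}(s-s')F(s',\mathbf n)\,ds'.$$

On the unit sphere, $\Delta_S$ is the Laplacian, $D=(1-x^2)\partial_x$, and $\mathcal G$ multiplies $Y_l^m$ by $1/(2l+1)$.

**Lemma 1.** *For a shell function, $\mathcal VF_R=v(x)F_R+O(1/R)$ uniformly in space. For $|s|\le R/2$,*

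$$\mathcal VF_R=v(x)F_R+R^{-1}\mathcal V_1F+O\big((1+|s|)R^{-2}\big), \tag{6}$$

*where*

$$\mathcal V_1F=3\epsilon\big[(2xD+1-3x^2)\tilde F+\mathcal T\bar F\big],\qquad \mathcal T=\big[x^2\Delta_S-D^2+2xD+\tfrac12(1-3x^2)\big]\mathcal G. \tag{7}$$

To leading order, the interaction is thus a contact one of strength $g\,v(\cos\theta)$. This leading term is known for tilted dipoles in a flat layer [14] and as the shape anisotropy of curved magnetic films [15]. We need the next term both to control the excitations and to obtain the first correction to the density.

### 2.3 Ground-state configurations

**Theorem 1.** *Fix $-\frac12<\epsilon<1$ and $\mu>\frac12$. For large $R$, Eq. (3) has a positive solution $\Psi$, which is the ground state for its particle number. Uniformly in space,*

$$\Psi=\frac{\chi(r-R)}{\sqrt{1+\epsilon(3\cos^2\theta-1)}}+O(1/R). \tag{8}$$

*The areal density $\sigma=R^{-2}\int\Psi^2r^2dr$ satisfies, in $L^1(S^2)$,*

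$$\sigma=\frac tv\left[1-\frac{3\epsilon\,\dot t}{R}\,\mathcal T\frac1v\right]+O(R^{-2}). \tag{9}$$

The estimates are locally uniform in $\mu$, the solution depends continuously on $\mu$, and $t(\mu)$ increases from $0$ to $\infty$. Every fixed value of $gN/R^2$ is therefore covered. For $0<\epsilon<1$, integrating (9) gives

$$t=\frac{gN}{4\pi R^2}\,\frac{\sqrt{3\epsilon(1-\epsilon)}}{\arctan\sqrt{3\epsilon/(1-\epsilon)}}+O(1/R). \tag{10}$$

The atoms arrange themselves so that the product of local coupling and density is the same at all latitudes. The thickness of the shell is therefore uniform, and the ratio of polar to equatorial density is $(1-\epsilon)/(1+2\epsilon)$.

Equation (8) suggests that the cloud shrinks to a line as $\epsilon\to1$. The nonlocal part of the DDI prevents this. Put

$$\beta=(\pi/2)^{1/6}R^{-1/3},\qquad y=\frac{\cos\theta}{\beta},\qquad G(s)=\frac{e^{-s^2}}{\sqrt\pi}.$$

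**Theorem 2.** *Let $R\to\infty$ with $\epsilon\le1$, $(1-\epsilon)/(3\beta^2)\to\eta\in[0,\infty)$ and $R\ll gN\ll R^{7/3}$. The ground-state probability distribution of $(s,y)$ converges weakly to $G(s)n_\eta(y)$, where*

$$n_\eta(y)=\frac1{\pi\,{\rm Ai}(\eta)}\int_0^\infty{\rm Ai}(\eta+p)\cos(py)\,dp. \tag{11}$$

*The energy per particle is*

$$\frac12+e_*\left[\frac{|{\rm Ai}'(\eta)|}{\pi\,{\rm Ai}(\eta)}+o(1)\right],\qquad e_*=\frac{3gN\beta}{2(2\pi)^{3/2}R^2}. \tag{12}$$

The hypotheses include $\epsilon=1$ at fixed $gN/R^2$. In that case the limiting profile has the equivalent angular width

$$\beta/n_0(0)=3\pi{\rm Ai}(0)\,\beta\approx3.6\,(a_{\rm osc}/r_0)^{1/3},$$

independently of $N$. For large $\eta$, the profile (11) approaches the Lorentzian of Theorem 1.

### 2.4 Low-lying excitations

The Bogoliubov equations for the three-dimensional ground state are

$$L_+a=\omega b,\qquad L_-b=\omega a,\qquad L_-=H_0+\mathcal V\Psi^2-\mu,\qquad L_+=L_-+2\Psi\mathcal V\Psi. \tag{13}$$

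In $L_-$ the term $\mathcal V\Psi^2$ is a potential, whereas $\Psi\mathcal V\Psi$ maps $a$ to $\Psi\mathcal V(\Psi a)$. We compare (13) with a problem on the unit sphere,

$$-v\,\nabla_S\cdot\big(v^{-1}\nabla_Sf\big)=\lambda f. \tag{14}$$

Let $\lambda_{lm}(\epsilon)$ be the eigenvalue whose eigenfunction has azimuthal number $m$ and $l-|m|$ nodes in $\theta$. Let $\omega_{lm}$ be the Bogoliubov frequency of the same rank in the same sector of $m$ and $z$-parity. With this labelling no mode is skipped, and $\omega_{00}=0$ is the phase mode.

**Theorem 3.** *Under the hypotheses of Theorem 1, for each fixed $(l,m)$,*

$$\omega_{lm}=\frac cR\sqrt{\lambda_{lm}(\epsilon)}\;\big[1+O(1/R)\big]. \tag{15}$$

The particle number and the radial profile enter only through $c$, so they cancel in frequency ratios. For $\epsilon=0$ we recover $\omega\propto\sqrt{l(l+1)}$ [5]. The Appendix reduces (14) to a three-term recurrence and proves the following.

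**Theorem 4.**

*(a) For small $\epsilon$,*

$$\lambda_{lm}=l(l+1)+6\epsilon\,\frac{l(l+1)-3m^2}{(2l-1)(2l+3)}+O(\epsilon^2).$$

*(b) On $-\frac12<\epsilon<1$, $\lambda_{10}$ increases strictly and every $\lambda_{mm}$ with $m\ge1$ decreases strictly.*

*(c) As $\epsilon\to1$,*

$$\lambda_{lm}\to\begin{cases}l^2,&l=|m|,\\(l+1)(l+2),&l-|m|\text{ odd},\\ l(l+1),&l-|m|\text{ even and positive}.\end{cases}$$

The lowest modes are as follows.

| Mode | $(l,m)$ | $\lambda$ to first order in $\epsilon$ | $\lambda$ as $\epsilon\to1$ |
|---|---|---|---|
| Transverse dipole | $(1,\pm1)$ | $2-\frac65\epsilon$ | $1$ |
| Axial dipole | $(1,0)$ | $2+\frac{12}5\epsilon$ | $6$ |
| Two-dimensional quadrupole | $(2,\pm2)$ | $6-\frac{12}7\epsilon$ | $4$ |
| Tilting quadrupole | $(2,\pm1)$ | $6+\frac67\epsilon$ | $12$ |
| Three-dimensional quadrupole | $(2,0)$ | $6+\frac{12}7\epsilon$ | $6$ |

#### 2.4.1 Dipole modes

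In the thin-shell limit the ratio $\omega_z/\omega_\perp=\omega_{10}/\omega_{11}$ starts as $1+\frac9{10}\epsilon$ and increases strictly to $\sqrt6$. It therefore determines $\epsilon$ without knowledge of $N$, $r_0$ or $\omega_0$.

The sum-rule bounds of Ref. [8] tend to $\langle\cos^2\theta\rangle^{1/2}$ for the axial mode and $\langle\frac12\sin^2\theta\rangle^{1/2}$ for the transverse one. They remain valid, but they exceed the lowest frequencies by a factor of order $R$, and their order is reversed. The reason is that a rigid displacement also drives the fast motion across the shell, which dominates the third moment.

The simulations of Ref. [9] show the order found here. In a full shell, the DDI lowered the transverse frequency from 15.9 to 10.6 Hz and raised the axial one from 16.1 to 22.2 Hz. The comparison is only qualitative, since that shell was small, subject to weak gravity, and had $\epsilon=1.11$.

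#### 2.4.2 Quadrupole modes

The five $l=2$ modes split into three levels. The $|m|=2$ level falls from $6$ to $4$ while the axial dipole level rises from $2$ to $6$, so the two cross exactly once. As $\epsilon\to1$, the modes with $l=|m|$ acquire the spectrum $c|m|/R$ of a ring. All other modes become degenerate in pairs, as they would for two uncoupled hemispheres.

## 3 Discussion

For $\epsilon<1$, a thin dipolar shell behaves as a layer with a uniform sound velocity and a density that varies with latitude. This accounts quantitatively for the equatorial accumulation found in Refs. [7–9, 12], and it replaces upper bounds on a few modes by the leading asymptotics of the whole low-lying spectrum. At $\epsilon=1$, the competition between curvature and the nonlocal DDI sets a belt width proportional to $r_0^{2/3}a_{\rm osc}^{1/3}$.

The results are asymptotic statements of mean-field theory, and we have not evaluated the constants in the error terms. For $R=20$, the value used in Ref. [8], one has $\beta\approx0.4$, so Theorem 2 is only a rough guide there. In Theorem 4(c), the limit $\epsilon\to1$ is taken after $R\to\infty$, and we do not derive the spectrum in the regime of Theorem 2.

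We also do not treat $\epsilon>1$, which Ref. [8] explored with a frozen radial profile. The functional (1) has no ground state there, so one must study metastable states or include quantum fluctuations [10].

## 4 Methods

Constants $C$ are independent of $R$. In Secs. 4.2 and 4.3, $0<v_-\le v\le v_+$ are the extreme values of $v$. They also bound $\mathcal V$ on $L^2(\mathbb R^3)$.

### 4.1 Dipolar potential: proof of Lemma 1

Let $U=\Delta^{-1}F_R$. We write $\partial_z=x\partial_r+r^{-1}D$ and eliminate $\partial_r^2U$ with Poisson's equation:

$$\partial_z^2U=x^2F_R+\frac1r\left[(2xD+1-3x^2)\,\partial_rU+(D^2-xD-x^2\Delta_S)\frac Ur\right]. \tag{16}$$

For the components of spherical-harmonic degree $l$, the multipole expansion gives

$$\frac{U_l}r=-\frac{I_l^-+I_l^+}{2l+1},\qquad \partial_rU_l=\frac{(l+1)I_l^--lI_l^+}{2l+1},$$

$$I_l^-=\int_0^r(r'/r)^{l+2}F_{R,l}\,dr',\qquad I_l^+=\int_r^\infty(r/r')^{l-1}F_{R,l}\,dr'.$$

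For $|s|,|s'|\le R/2$, both powers equal $1+O((l+1)|s-s'|/R)$. The components of $F$ decay faster than any power of $l$ and $s'$, so these errors can be summed, also after angular differentiation. Hence

$$U/r=-\mathcal G\bar F,\qquad \partial_rU=\tilde F+\tfrac12\mathcal G\bar F,$$

up to $O((1+|s|)/R)$. Substituting in (16) gives (6).

For $|s|>R/2$, split $F_R$ smoothly into a part supported in $|s'|\le R/4$ and a remainder. The first part has $L^1$ norm $O(R^2)$ and lies at distance at least $R/4$, so its dipolar potential is $O(1/R)$. The remainder is smaller than any power of $1/R$ in $H^2$. So is its image under $\mathcal V$, and $H^2\subset L^\infty$. The same proof applies with $\zeta^2$ in place of $\zeta$. ∎

### 4.2 Ground state: proof of Theorem 1

**Approximate solution.** Define the shell functions

$$\psi_0=v^{-1/2}\chi,\qquad \psi_1=\ell_+^{-1}\big(\partial_s\psi_0-\psi_0\mathcal V_1\psi_0^2\big),$$

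and set $\Psi_a=(\psi_0+\psi_1/R)_R$. Insert $\Psi_a$ in (3), using (6) and $\Delta=\partial_s^2+2r^{-1}\partial_s+r^{-2}\Delta_S$.

The terms of order one cancel because $v\psi_0^2=\chi^2$. The terms of order $1/R$ cancel by the choice of $\psi_1$. The residual $\mathcal R$ is $O(R^{-2}(1+s^2)^{-1})$ and is supported in $|s|\le R/2$. Thus $\|\mathcal R\|_2\le C/R$.

**Operator bounds.** Let $\Psi=\Psi_a+u$, where $u$ is real and $\|u\|_{H^2}\le C/R$. By Lemma 1,

$$\mathcal V\Psi^2=\chi^2+W_1+W_2,\qquad \|W_1\|_\infty+\|W_2\|_2\le C/R, \tag{17}$$

with $W_2=\mathcal V(2\Psi_au+u^2)$. By Sobolev's inequality, $|\langle b,(W_1+W_2)b\rangle|\le CR^{-1}\|b\|_{H^1}^2$.

Put $K=H_0+\chi^2-\mu$. Dropping the angular kinetic energy and extending $rb$ by zero to $s<-R$ gives

$$\langle b,Kb\rangle\ge\int d\Omega\,\langle rb,\ell_-rb\rangle_{L^2(ds)}\ge0. \tag{18}$$

We also have $\|b\|_{H^1}^2\le C\langle b,(K+1)b\rangle$ and $\Psi\mathcal V\Psi\ge v_-\Psi^2\ge(v_-/v_+)\chi^2-C/R$. The one-dimensional operator $\frac12\ell_-+2(v_-/v_+)\chi^2$ has discrete spectrum and no kernel. Therefore, for large $R$,

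$$L_-\ge\tfrac12K-C/R,\qquad L_+\ge c_0>0, \tag{19}$$

with $c_0$ independent of $R$.

**Exact solution.** Let $L_a$ be $L_+$ evaluated at $u=0$. Then $L_a-H_0$ is uniformly bounded on $L^2$. Since $\Delta(s^2/2)\le3$, integration by parts gives $\|\Delta b\|_2^2\le4\|H_0b\|_2^2+6\|b\|_2^2$. Together with (19), this shows that $L_a^{-1}:L^2\to H^2$ is uniformly bounded.

Equation (3) is equivalent to

$$u=-L_a^{-1}\big[\mathcal R+\Psi_a\mathcal Vu^2+2u\,\mathcal V(\Psi_au)+u\,\mathcal Vu^2\big].$$

Since $H^2\subset L^\infty$, the right side is a contraction on a ball of radius $C/R$ in $H^2$. Its fixed point depends continuously on $\mu$. The restriction of an $H^2(\mathbb R^3)$ function to a line is square integrable, with norm at most $C\|\cdot\|_{H^2}$. Hence

$$\|\Psi-\psi_0\|_\infty\le\frac CR,\qquad \|\Psi-\psi_0\|_2\le C,\qquad \sup_{\mathbf n}\int_0^\infty|\Psi-\psi_0|^2dr\le\frac C{R^2}. \tag{20}$$

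**Positivity and minimality.** Fix $s_0$ with $s_0^2/2\ge\mu+1$. For large $R$, (20) gives $\Psi>0$ on $|s|\le s_0$. The negative part $\Psi_-$ is therefore supported where $s^2/2-\mu\ge1$. Testing (3) with it and using (17) gives

$$0\ge(\tfrac12-C/R)\|\Psi_-\|_{H^1}^2.$$

So $\Psi\ge0$, and Harnack's inequality gives $\Psi>0$. The ground-state representation then reads

$$\mathcal Q(b):=\langle b,L_-b\rangle=\tfrac12\int\Psi^2|\nabla(b/\Psi)|^2. \tag{21}$$

For any $\Phi$ with the same norm as $\Psi$, put $\delta\rho=|\Phi|^2-\Psi^2$. Then

$$E[\Phi]-E[\Psi]=\mathcal Q(\Phi)+\tfrac12\langle\delta\rho,\mathcal V\delta\rho\rangle\ge0,$$

with equality only if $\Phi$ is $\Psi$ times a constant phase.

**Areal density.** The contribution of $u$ to $\sigma$ is $O(R^{-2})$ in $L^1(S^2)$. The coefficient of $1/R$ is $2\int(\psi_0\psi_1+s\psi_0^2)\,ds$. We use $\ell_+^{-1}\chi=\dot\chi$ and discard the terms odd in $s$, which include the $\tilde F$ term of (7). What remains is $-3\epsilon\,t\dot t\,v^{-1}\mathcal Tv^{-1}$. This proves (9). ∎

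### 4.3 Excitations: proof of Theorem 3

By (19), Eqs. (13) are equivalent to $L_-b=\omega^2L_+^{-1}b$. The numbers $\omega^2$ are thus the min-max values of $\mathcal Q(b)/\mathcal M(b)$, where

$$\mathcal M(b)=\langle b,L_+^{-1}b\rangle\le\|b\|_2^2/c_0.$$

All constructions below respect $m$ and the $z$-parity, so we work in one sector. On the sphere, write $(f,h)=\int v^{-1}f^*h\,d\Omega$, with norm $\|\cdot\|_v$. Let $f_j,\lambda_j$, with $j=0,1,\dots$, be the eigenpairs of (14) in the sector. The case $\lambda_j=0$ is the phase mode, so assume $\lambda_j>0$.

**Trial functions.** Put $\iota f=\zeta(s/R)\,\Psi f(\mathbf n)$. By (20) and (21), uniformly for $f\in H^1(S^2)$,

$$\begin{aligned}\|\iota f\|_2^2&=tR^2\|f\|_v^2\,[1+O(1/R)],\\ \mathcal Q(\iota f)&=\tfrac t2\|\nabla_Sf\|_v^2\,[1+O(1/R)]+O(R^{-2})\|f\|_v^2.\end{aligned} \tag{22}$$

Now let $f$ range over a fixed finite-dimensional space of smooth functions, with $\|f\|_v=1$. Put $a=(v^{-1/2}\dot\chi f)_R$. Up to errors that are $O(1)$ in $L^2(\mathbb R^3)$, Eq. (17), Lemma 1 and Eq. (20) give

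$$L_-a=v^{-1/2}f\,\ell_-\dot\chi,\qquad 2\Psi\mathcal V(\Psi a)=2\chi^2a.$$

Since $\ell_+\dot\chi=\chi$, we obtain $\|L_+a-\iota f\|_2\le C$, and so $\|L_+^{-1}\iota f-a\|_2\le C$. For every $h\in L^2(S^2)$ it follows that

$$\langle\iota h,L_+^{-1}\iota f\rangle=\tfrac{\dot t}2R^2(h,f)+O(R)\|h\|_v\|f\|_v. \tag{23}$$

Taking the span of $\iota f_0,\dots,\iota f_j$ as trial space, (22) and (23) give

$$\omega_j^2\le c^2\lambda_jR^{-2}(1+C/R).$$

**Radial averaging.** For the opposite inequality, choose $C_1$ such that $\Psi\ge v^{-1/2}\chi_R$, where $\chi_R=\max(\chi-C_1/R,0)$. For large $R$, this function is supported in $|s|\le R/4$, and $t_R=\int\chi_R^2\,ds=t+O(1/R)$. Given $b$ of finite energy, define

$$h(\mathbf n)=\frac1{t_R}\int\chi_R^2\,\frac b\Psi\,ds,\qquad b'=b-\iota h.$$

In the angular part of (21), the factor $r^{-2}$ cancels the Jacobian. Jensen's inequality then gives

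$$\mathcal Q(b)\ge\tfrac12t_R\|\nabla_Sh\|_v^2. \tag{24}$$

On each ray, $rb'$ is orthogonal in $L^2(ds)$ to $R\chi_R^2/(r\sqrt v\,\Psi)$. This function is bounded by $\frac43\chi$. By (20), it tends to $\chi$ in $L^2(ds)$, uniformly in $\mathbf n$. The gap of $\ell_-$, together with (18) and (19), therefore gives $\mathcal Q(b')\ge\frac\gamma8\|b'\|_2^2$ for large $R$.

Using $\mathcal Q(b')\le2\mathcal Q(b)+2\mathcal Q(\iota h)$, (22) and (24), we find

$$\|b'\|_2^2\le C\mathcal Q(b)+CR^{-2}\|h\|_v^2. \tag{25}$$

**Lower bound.** In the span of the first $j+1$ Bogoliubov modes, choose $b\ne0$ whose average $h$ is orthogonal to $f_0,\dots,f_{j-1}$. Then

$$\mathcal Q(b)\le\omega_j^2\mathcal M(b),\qquad \lambda_j\|h\|_v^2\le\|\nabla_Sh\|_v^2.$$

Fix $\Lambda\ge\lambda_j\max\{1,4t/(c_0\dot t)\}$. Split $h=h_1+h_2$, where $h_1$ contains the components with eigenvalue at most $\Lambda$. Apply (23) to all terms involving $h_1$, and the bound $\mathcal M\le\|\cdot\|_2^2/c_0$ to $\iota h_2$:

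$$\begin{aligned}\mathcal M(\iota h)&\le\tfrac{\dot t}2R^2\|h_1\|_v^2+\frac{2t}{c_0}R^2\|h_2\|_v^2+CR\|h\|_v^2\\&\le\frac{\dot tR^2}{2\lambda_j}\Big(1+\frac CR\Big)\|\nabla_Sh\|_v^2.\end{aligned}$$

By (24), this is at most $R^2(1+C/R)\mathcal Q(b)/(c^2\lambda_j)$. By (24) and (25), $\mathcal M(b')\le C\mathcal Q(b)$. The triangle inequality for $\mathcal M^{1/2}$ now yields

$$0<\mathcal M(b)\le\frac{R^2}{c^2\lambda_j}\Big(1+\frac CR\Big)\mathcal Q(b).$$

Hence $\omega_j^2\ge c^2\lambda_jR^{-2}(1-C/R)$. ∎

### 4.4 Equatorial belt: proof of Theorem 2

In this subsection the wave function $\Phi$ has unit norm and $\rho=|\Phi|^2$. The energy per particle is

$$\langle\Phi,H_0\Phi\rangle+\tfrac12gN\big[(1-\epsilon)\|\rho\|_2^2+3\epsilon\,\mathcal D\big].$$

Here $\mathcal D$ is the squared norm of the gradient part of the field $\rho\,\mathbf e_z$. It obeys the two variational principles of magnetostatics, which Ref. [16] applied to thin ferromagnetic shells:

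$$\mathcal D=\sup_U\Big\{2\int\rho\,\partial_zU-\int|\nabla U|^2\Big\}=\inf_{\nabla\cdot\mathbf J=0}\|\rho\,\mathbf e_z-\mathbf J\|_2^2. \tag{26}$$

Introduce

$$d=R\beta,\quad \xi=\frac sd,\quad \Theta(s)=\int_0^sG,\quad \rho_*=\frac1{2\pi R^2\beta},\quad \mathcal D_*=\frac{\rho_*\beta^2}{\sqrt{2\pi}}.$$

Then $2d\beta^2=\sqrt{2\pi}$, $\int G^2=1/\sqrt{2\pi}$ and $e_*=\frac32gN\mathcal D_*$. The volume element, integrated over the azimuth $\varphi$, is $\rho_*^{-1}(r/R)^2ds\,dy$. The conditions on $gN$ mean that $d^{-2}\ll e_*\ll1$.

Write $[n]^2=(2\pi)^{-1}\int|p|\,|\hat n(p)|^2dp$. Harmonic extension to both half-planes gives

$$\inf\Big\{\tfrac12\int|\nabla B|^2d\xi\,dy:\ B\in C_c^\infty(\mathbb R^2),\ B(0,\cdot)=n\Big\}=[n]^2 \tag{27}$$

for $n\in C_c^\infty(\mathbb R)$.

**The limiting problem.** Consider

$$\mathcal A[n]=\int(\eta+y^2)n^2dy+[n]^2=\frac1{2\pi}\int\big(|\hat n'|^2+(\eta+|p|)|\hat n|^2\big)dp,$$

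under the constraint $\hat n(0)=1$. This is the quadratic form of the massless relativistic oscillator, whose connection with Airy functions is known [17].

On either side of $p=0$, the Euler–Lagrange equation is Airy's equation. The unique minimizer is therefore $\hat n={\rm Ai}(\eta+|p|)/{\rm Ai}(\eta)$, which is (11). The minimum is $|{\rm Ai}'(\eta)|/(\pi{\rm Ai}(\eta))$. Replacing $n$ by $|n|/\int|n|$ cannot increase $\mathcal A$, so $n_\eta\ge0$.

**Upper bound.** Let $n=q^2$, with $q\in C_c^\infty$ and $\int n=1$. Take

$$\Phi=(R/r)\,\zeta(s/R)\sqrt{\rho_*G(s)}\;q(y),$$

whose norm is $1$ up to an exponentially small error. Then

$$\langle H_0\rangle=\tfrac12+O(d^{-2}),\qquad \|\rho\|_2^2=\frac{\rho_*}{\sqrt{2\pi}}\Big(\int n^2+o(1)\Big).$$

For $B$ as in (27), use the divergence-free field

$$\mathbf J=\nabla\Xi\times\nabla\varphi,\qquad \Xi=\rho_*R(1-x^2)\,\Theta(s)B(\xi,y).$$

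Its components are $J_r=-r^{-2}\partial_x\Xi$ and $J_\theta=-\partial_r\Xi/(r\sin\theta)$. They give

$$\frac{\rho\,\mathbf e_z-\mathbf J}{\rho_*}=\Big(\beta ynG+\frac\Theta d\partial_yB\Big)\mathbf e_r+\frac\Theta d\partial_\xi B\,\mathbf e_\theta+\mathbf w.$$

The remainder $\mathbf w$ is supported in $|y|\le C$. It is bounded by $C(1+|s|)G/d+(C\beta/d)\mathbf 1_{|s|\le Cd}$, so its squared norm in $L^2(ds\,dy)$ is $o(\beta^2)$. The cross term in the radial component is $O(\beta/d)=o(\beta^2)$. Since $\Theta^2\to\frac14$ as $|s|\to\infty$, Eq. (26) gives

$$\mathcal D/\mathcal D_*\le\int y^2n^2+\tfrac12\int|\nabla B|^2+o(1).$$

We now optimize over $B$ and approximate $n_\eta$ by such functions $n$ in the norm $\mathcal A^{1/2}$, using cutoff and mollification. This proves the upper bound in (12).

**Lower bound.** Now let $\Phi$ be the ground state. Both interaction terms are non-negative and $H_0\ge\frac12$. The upper bound therefore implies

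$$\mathcal D\le C\mathcal D_*,\qquad \langle H_0\rangle-\tfrac12\le Ce_*\to0.$$

Apply the gap of the harmonic oscillator to $r\Phi$ on each ray. It shows that the distribution of $(s,y)$ differs from $G(s)\,ds\,\nu_R(dy)$ by $o(1)$ in total variation, where $\nu_R$ is the distribution of $y$.

Let $B\in C_c^\infty(\mathbb R^2)$, and let $A\in H^1(\mathbb R)$ be smooth with $yA$ and $A'$ bounded. In (26) choose

$$U=\rho_*\big[\beta A(y)\Theta(s)\zeta(\xi)+\tfrac12B(\xi,y)\big].$$

With $\partial_z=\beta y\,\partial_s+(1-x^2)(r\beta)^{-1}\partial_y$, we find

$$\partial_zU=\rho_*\beta^2\Big[yAG+\frac{\partial_yB}{\sqrt{2\pi}}+o(1)\Big]$$

uniformly in space, and

$$\int|\nabla U|^2=\mathcal D_*\Big[\int A^2+\tfrac12\int|\nabla B|^2+o(1)\Big].$$

Consequently,

$$\frac{\mathcal D}{\mathcal D_*}\ge2\int\big[yA+\partial_yB(0,y)\big]d\nu_R-\int A^2-\tfrac12\int|\nabla B|^2-o(1). \tag{28}$$

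First take $B=0$ and $A=\sqrt Y\,\vartheta(y/Y)/y$. Here $0\le\vartheta\le1$ is smooth, vanishes on $[-1,1]$ and equals $1$ outside $[-2,2]$. Then $\int A^2\le2$, and (28) gives

$$\limsup\nu_R(|y|\ge2Y)\le C/\sqrt Y.$$

No mass escapes, so every subsequence of $\nu_R$ has a further subsequence converging weakly to a probability measure $\nu$.

Taking the supremum over $B$ in the limit of (28), and using (27), gives $\int|p||\hat\nu|^2dp<\infty$. Hence $\nu=n\,dy$ with $n\in L^2$. Taking the supremum over both $A$ and $B$ gives

$$\liminf\mathcal D/\mathcal D_*\ge\int y^2n^2+[n]^2.$$

For the contact term, use $\|\rho\|_2^2\ge2\int\rho\psi-\int\psi^2$ with $\psi=\rho_*\zeta(s/R)G(s)A(y)$ and $A\in C_c^\infty$. This gives $\liminf\sqrt{2\pi}\|\rho\|_2^2/\rho_*\ge\int n^2$.

The energy per particle is thus at least $\frac12+e_*(\mathcal A[n]-o(1))$. The upper bound and the uniqueness of the minimizer force $n=n_\eta$ for every subsequence. This proves (11) and (12). ∎

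## Appendix: Eigenvalues of the angular problem

Put $\kappa=3\epsilon/(1-\epsilon)$, which increases with $\epsilon$, and take $m\ge0$. The operator in (14) is

$$\mathcal L_\kappa=-\Delta_S+\frac{2\kappa x}{1+\kappa x^2}D.$$

**Recurrence.** Let $\alpha_k^2=(k^2-m^2)/(4k^2-1)$. The spherical harmonics satisfy

$$xY_k^m=\alpha_{k+1}Y_{k+1}^m+\alpha_kY_{k-1}^m,\qquad DY_k^m=-k\alpha_{k+1}Y_{k+1}^m+(k+1)\alpha_kY_{k-1}^m.$$

Multiply (14) by $1+\kappa x^2$ and insert $f=\sum_{k\ge m}z_kY_k^m$. This gives

$$\begin{aligned}0={}&\kappa\alpha_{k-1}\alpha_k\big[(k-2)(k-3)-\lambda\big]z_{k-2}+\kappa\alpha_{k+1}\alpha_{k+2}\big[(k+3)(k+4)-\lambda\big]z_{k+2}\\&+\Big\{k(k+1)-\lambda+\kappa\alpha_{k+1}^2\big[k(k-1)-\lambda\big]+\kappa\alpha_k^2\big[(k+1)(k+2)-\lambda\big]\Big\}z_k.\end{aligned}$$

The $\lambda_{lm}$ are the values for which a nonzero rapidly decaying solution exists.

**Proof of Theorem 4(a).** The eigenvalues are simple at fixed $m$. Their first-order shift is

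$$2\kappa\langle Y_l^m,xDY_l^m\rangle=2\kappa\big[(l+1)\alpha_l^2-l\alpha_{l+1}^2\big]=2\kappa\,\frac{l(l+1)-3m^2}{(2l-1)(2l+3)},$$

and $\kappa=3\epsilon+O(\epsilon^2)$.

**Proof of (b).** By parity we may work on $0<x<1$. There the eigenfunctions $f$ for $(1,0)$ and $(m,m)$ can be chosen positive. With $w=1/v$, the flux $j=w(1-x^2)f'$ satisfies

$$j(1)=0,\qquad j'=w\Big(\frac{m^2}{1-x^2}-\lambda\Big)f.$$

For $(1,0)$ we have $j'<0$, so $f'>0$. For $(m,m)$ with $m\ge1$ we also have $j(0)=0$. Since $j'$ changes sign only once, from negative to positive, $f'<0$.

Let tildes refer to the same mode at $\tilde\kappa>\kappa$. The symmetry of $\mathcal L_{\tilde\kappa}$ with weight $\tilde w$ gives

$$(\tilde\lambda-\lambda)\int_0^1\tilde w\tilde ff\,dx=\int_0^1\tilde w\tilde f\,\frac{2(\tilde\kappa-\kappa)\,x(1-x^2)}{(1+\tilde\kappa x^2)(1+\kappa x^2)}\,f'\,dx.$$

So $\tilde\lambda-\lambda$ has the sign of $f'$.

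**Proof of (c).** Let $\delta=\kappa^{-1/2}\to0$ and rescale the weight to $w=1/(\delta^2+x^2)$. The eigenvalues are the min-max values of $q_\delta(f)/\int_0^1wf^2$, where

$$q_\delta(f)=\int_0^1w\Big[(1-x^2)f'^2+\frac{m^2f^2}{1-x^2}\Big]dx.$$

The condition $f(0)=0$ is imposed for odd modes and omitted for even ones. Denote the corresponding eigenvalues by $\lambda_i^{\rm o}(\delta)$ and $\lambda_i^{\rm e}(\delta)$, with $i\ge0$.

*Odd modes.* Since $w$ is decreasing, it is a positive superposition of indicator functions of intervals $[0,X]$. Hardy's inequality on each of them gives

$$\int_0^{1/2}wf^2x^{-2}\,dx\le4\int_0^{1/2}wf'^2\,dx.$$

Hence $\int_0^Xwf^2\le CX^2q_\delta(f)$ for $X\le\frac12$, and eigenfunctions with bounded eigenvalue cannot concentrate at $x=0$. On $[X,1]$ they are precompact, by Rellich's theorem on a spherical cap. Lower semicontinuity gives $\liminf\lambda_i^{\rm o}(\delta)\ge\lambda_i^{\rm o}(0)$. The reverse inequality follows by using the $\delta=0$ eigenfunctions as trial functions.

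At $\delta=0$, the functions $e_k=x^k(1-x^2)^{m/2}$ satisfy

$$\Big(-\Delta_S+\frac2xD\Big)e_k=(m+k)(m+k-1)\,e_k-k(k-3)\,e_{k-2}.$$

For $k=3,5,\dots$ they have finite energy and span a dense invariant subspace of $L^2(x^{-2}dx)$. The action on this subspace is triangular, so

$$\lambda_i^{\rm o}(0)=(m+2i+3)(m+2i+2).$$

*Even modes.* We have $\lambda_0^{\rm e}\ge m^2$ directly from $q_\delta$. We also have $\lambda_{i+1}^{\rm e}\ge\lambda_i^{\rm o}$, because $f(0)=0$ is a single constraint.

For upper bounds, add $e_0$ to the trial space of odd modes. It satisfies

$$\int_0^1we_0^2=\frac\pi{2\delta}+O(1),\qquad q_\delta(e_0)=\frac{m^2\pi}{2\delta}+O(1).$$

Its cross terms with $e_3,e_5,\dots$ stay bounded, so they vanish after normalization. Since $m^2<\lambda_0^{\rm o}(0)$, we obtain $\lambda_0^{\rm e}\to m^2$ and $\lambda_{i+1}^{\rm e}\to\lambda_i^{\rm o}(0)$.

Setting $l=m+2i+1$ for $\lambda_i^{\rm o}$ and $l=m+2i$ for $\lambda_i^{\rm e}$ gives (c). ∎
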